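\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Exact Yukawa couplings from compositeness hierarchy\\
for any number of generations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the supersymmetric ${\rm SP}(N)\times{\rm SP}(N-1)\times\cdots\times{\rm SP}(1)$ gauge theory in which each of $N$ generations is composite at one more level than the preceding one. The superpotential of the composites is found in closed form for every $N$, with no assumption on the ratios of the dynamical scales. Its coefficients are averages of products of three orthogonal polynomials, whose Jacobi matrix is built from the instanton factors. Orthogonality makes the holomorphic up-type Yukawa matrix exactly diagonal. Hayakawa's prepreon mechanism and the ${\rm SU(2)}^3$ dynamics of Nelson and Strassler are two limits of this solution. We then construct a renormalizable three-generation model in which the right-handed down-type quarks are elementary and yet have the observed mass ordering, which had been argued to be impossible. One small mass ratio and three gauge couplings reproduce the six quark masses in order of magnitude, and the relation $m_um_d/m_cm_s\sim m_cm_s/m_tm_b$ follows independently of the gauge couplings.
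\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The quark masses range over five orders of magnitude. The standard model records this range in its Yukawa couplings and offers no reason for it. Compositeness is a natural place to look for one, since a confining gauge theory turns couplings of ordinary size into widely separated scales.

Exact results on supersymmetric confinement \cite{Seiberg,SP} have made such models calculable. In Refs.~\cite{Strassler,NS} each generation has a confining group of its own. The realistic model of Nelson and Strassler \cite{NS} separates its three confinement scales by three input masses, which range from 50 TeV to $3\times10^8$ TeV. A second class of models obtains all three generations from one symplectic group with an antisymmetric tensor \cite{CK,CSS,KLS}. That group has a single scale, so the hierarchy is supplied by vacuum expectation values (VEVs) or by heavy messengers. In this way Ref.~\cite{KLS} fits the masses and mixing angles. More recent proposals use higher-dimensional operators for composite light generations \cite{HW}, or a chiral ${\rm SU(15)}$ preon theory \cite{Assi}.

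Hayakawa \cite{Hayakawa} proposed instead that the generations differ in their level of compositeness: the force which binds the charm quark also binds the preons of the top quark. His two-generation model, analyzed for widely separated scales, gives $m_c/m_t$ as the ratio of two confinement scales. He named a gauge group for three generations but did not work out that case. The model leaves one down-type quark massless, and its renormalizable couplings give no mass to the higgsinos or to the exotic states of the third generation. He further argued, from the dimensions of the operators, that the bottom quark must be lighter than the strange quark whenever their right-handed components are elementary.

In this paper we solve the prepreon dynamics for any number of generations and arbitrary scales. The result is the superpotential (\ref{eq:exact}). It contains the mechanisms of Refs.~\cite{Hayakawa} and \cite{NS} as limits, and in the second limit it explains the ordering of scales that was an input in Ref.~\cite{NS}. We use it to build a three-generation model which has none of the defects just listed, although its right-handed down-type quarks are elementary.

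The closest exact results concern a single ${\rm SP}(N)$ with an antisymmetric tensor and six fundamentals. Its superpotential is given for $N\le4$ in Refs.~\cite{CK,CSS}. It is derived for all $N$ by repeated deconfinement in Refs.~\cite{BB,BHPS}, once the traces of the tensor are removed by singlets. Symplectic quivers of increasing rank, with further matter, also occur in the study of dualities \cite{PRSZ,BHPS}. The flavor problem requires the dependence on $N$ independent dynamical scales, and to our knowledge this has not been obtained before.

The next section defines and solves the theory. Section~\ref{sec:up} extracts the up-type Yukawa couplings, Sec.~\ref{sec:example} presents the three-generation model, and the last section discusses its limitations. Superpotentials are exact in the usual sense: they follow from holomorphy, symmetries and the known results quoted below. Physical couplings also involve the K\"ahler potential. Relations written with $\sim$ hold up to factors of order one and logarithmic running.

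\section{Solution of prepreon model}
\label{sec:solution}

The confining group is $G_1\times\cdots\times G_N$, where $G_k={\rm SP}(r_k)$ and $r_k=N+1-k$. The fundamental representation of ${\rm SP}(r)$ has dimension $2r$, so that $G_N={\rm SU(2)}$. The matter fields, listed in Table~\ref{tab:chain}, are six fundamentals $Q$ of $G_1$, a bifundamental $s_k$ of $G_k\times G_{k+1}$ for each $k<N$, and an antisymmetric tensor $A_k$ of $G_k$, singlet part included, for each $k\ge2$.

We write $[xy]=x^T{\cal J}y$ for the invariant contraction, and define $\tilde s$ by $[x\,(sy)]=[(\tilde sx)\,y]$. An antisymmetric tensor with one index raised is a matrix whose eigenvalues come in equal pairs. We count each pair once, and $\tr$ denotes half the matrix trace. The superpotential is
\begin{equation}
 {\cal W}_0=\sum_{k=2}^N \tr\,A_k
 \left(s_k\tilde s_k-\tilde s_{k-1}s_{k-1}+\sigma_k-\sigma_{k-1}\right),
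 \qquad s_N\equiv0 ,
 \label{eq:W0}
\end{equation}
where the $\sigma_k$ are constants of dimension two. A generic renormalizable superpotential with the anomaly-free $R$ symmetry of Table~\ref{tab:chain} takes this form after linear field redefinitions. For $N=2$ and $\sigma_1=\sigma_2$ this is the confining sector of Ref.~\cite{Hayakawa}, without the cubic term for the singlet.

The one-loop coefficients are $b_1=2N+1$ and $b_k=4$ for $k\ge2$. We denote by $\zeta_k$ the instanton factor of $G_k$, that is, its holomorphic scale raised to the power $b_k$, and put
\begin{equation}
 \rho_k=\zeta_1\zeta_2\cdots\zeta_k .
\end{equation}

We use the following known results \cite{Seiberg,SP,CSS}. Scheme-dependent constants and signs are absorbed into the $\zeta_k$.
\begin{itemize}
\item[(a)] ${\rm SP}(r)$ with $2r+4$ fundamentals confines. Its mesons have a superpotential equal to their Pfaffian divided by the instanton factor.
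\item[(b)] Pure ${\rm SU(2)}$ with instanton factor $\Lambda^6$ has two vacua, with ${\cal W}=\pm2\Lambda^3$.
\item[(c)] Decoupling a pair of fundamentals of mass $m$ multiplies the instanton factor by $m$.
\item[(d)] An antisymmetric tensor with distinct eigenvalues $x_i$ breaks ${\rm SP}(r)$ to ${\rm SU(2)}^r$. It divides the instanton factor of the $i$th ${\rm SU(2)}$ by $\prod_{l\ne i}(x_i-x_l)^2$.
\end{itemize}

The composites will be bilinear in $Q$. Their superpotential is cubic by the $R$ symmetry. It is proportional to $1/\zeta_1$, because the phase rotation of $Q$ is broken only by the $G_1$ anomaly. The dependence on $\zeta_1$ is therefore known, and we may compute at arbitrarily small $\zeta_1$. This is the limit opposite to the one in which the groups confine one after another.

We begin by treating $G_1$ as a global symmetry and leaving out $Q$. Consider
\begin{equation}
 \Phi=s_1\tilde s_1+\sigma_1 ,
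\end{equation}
which is invariant under $G_2\times\cdots\times G_N$. The matrix $s_k\tilde s_k$ has the eigenvalues of $\tilde s_ks_k$ and one additional zero. The classical equations for the $A_k$ then show, by induction from $k=N$, that $\Phi$ has the eigenvalues $\sigma_1,\dots,\sigma_N$. When these are far apart, the gauge group is completely broken at weak coupling and the $A_k$ are massive. The number of massless chiral fields is
\begin{equation}
 \sum_{r=1}^{N-1}\left\{4r(r+1)-r(2r+1)-r(2r-1)\right\}=2N(N-1).
\end{equation}
They are the Goldstone multiplets of ${\rm SP}(N)\to{\rm SU(2)}^N$.

To find the quantum eigenvalues, we add a source term $\tr\,A_1\Phi$, where $A_1$ is a fixed diagonal tensor with generic eigenvalues $\alpha_{1,j}$. The source has $R=2$, while $\sigma_k$ and $\zeta_k$ are neutral. The vacuum value of the superpotential is thus homogeneous of degree one in the source, and it can be computed exactly by taking the source large.

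Let all the $A_k$ have large generic eigenvalues $\alpha_{k,i}$, and define
\begin{equation}
 p_k(x)=\prod_{i=1}^{r_k}(x-\alpha_{k,i}),\qquad p_{N+1}=1 .
\end{equation}
Each $G_k$ is broken to ${\rm SU(2)}^{r_k}$, and the $2\times2$ block $(i,j)$ of $s_k$ has the mass $\alpha_{k,i}-\alpha_{k+1,j}$. By (c) and (d), the remaining pure ${\rm SU(2)}$ theories have the scales
\begin{equation}
 \Lambda_{k,i}^6=-\zeta_k\,
 \frac{p_{k-1}(\alpha_{k,i})\,p_{k+1}(\alpha_{k,i})}{p_k'(\alpha_{k,i})^2},
 \qquad k\ge2 .
 \label{eq:scales}
\end{equation}
By (b), the light fields $\alpha_{k,i}$ with $k\ge2$ have the superpotential
\begin{equation}
 {\cal W}_{\rm eff}=\sum_{k=1}^N\sigma_k\left(\tr A_k-\tr A_{k+1}\right)
 +2\sum_{k=2}^N\sum_{i}\pm\Lambda_{k,i}^3 ,
 \label{eq:Weff}
\end{equation}
with $A_{N+1}=0$ and independent signs. This is already of degree one in the $\alpha$'s. Corrections suppressed by the heavy masses would have lower degree, and the $R$ symmetry forbids them.

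The square roots in (\ref{eq:Weff}) can be removed by a change of variables. Let $X$ be a complex symmetric $N\times N$ matrix, and let $X_k$ be its block on the indices $k,\dots,N$. Suppose that $\det(x-X_k)=p_k(x)$ for all $k$.\footnote{The $\alpha_{k,i}$ are then the Gelfand--Tsetlin coordinates of $X$. Their connection with the Toda chain is known in representation theory \cite{GKL}.} Let $u_i$ be the eigenvectors of $X_k$, with $u_i^Tu_l=\delta_{il}$, and let $\xi=(X_{k-1,k},\dots,X_{k-1,N})$. The Schur complement formula and Cramer's rule give
\begin{equation}
 \frac{p_{k-1}(x)}{p_k(x)}=x-X_{k-1,k-1}-\sum_i\frac{(\xi\cdot u_i)^2}{x-\alpha_{k,i}},
 \qquad
 \frac{p_{k+1}(x)}{p_k(x)}=\sum_i\frac{u_i(k)^2}{x-\alpha_{k,i}} .
 \label{eq:schur}
\end{equation}
Multiplying the residues and comparing with (\ref{eq:scales}), we find
\begin{equation}
 \zeta_k\left\{(\xi\cdot u_i)\,u_i(k)\right\}^2=\Lambda_{k,i}^6 .
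\end{equation}
Conversely, start from $X_N=\alpha_{N,1}$. For any given $p_{k-1}$, the first relation in (\ref{eq:schur}) determines the next row of $X$ up to the signs of the $\xi\cdot u_i$, and these can be matched to the signs in (\ref{eq:Weff}). Generic values of the $\alpha$'s together with the signs thus correspond one-to-one to generic symmetric matrices with the spectrum $\alpha_{1,j}$.

Since $\sum_i(\xi\cdot u_i)u_i(k)=X_{k-1,k}$ and $\tr A_k-\tr A_{k+1}=X_{kk}$, Eq.~(\ref{eq:Weff}) becomes linear:
\begin{equation}
 {\cal W}_{\rm eff}=\sum_{k,l}L_{kl}X_{lk},\qquad
 L=\begin{pmatrix}
 \sigma_1&\sqrt{\zeta_2}&&\\
 \sqrt{\zeta_2}&\sigma_2&\ddots&\\
 &\ddots&\ddots&\sqrt{\zeta_N}\\
 &&\sqrt{\zeta_N}&\sigma_N
 \end{pmatrix}.
 \label{eq:L}
\end{equation}
The allowed variations are $\delta X=\omega X-X\omega$ with $\omega$ antisymmetric, so the vacuum condition is $LX=XL$. Let $a_j$ be the eigenvalues of $L$, taken distinct for now, and $\psi_j$ its eigenvectors, with $\psi_j^T\psi_l=\delta_{jl}$. Up to a permutation of the $a_j$, the solution is
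\begin{equation}
 X=\sum_j\alpha_{1,j}\,\psi_j\psi_j^T,\qquad
 {\cal W}_{\rm eff}=\sum_j\alpha_{1,j}\,a_j .
 \label{eq:vac}
\end{equation}
There are $N!$ vacua, as in the classical theory with the source.

These vacua lie in the region where (\ref{eq:Weff}) was derived. All the $\alpha_{k,i}$ grow in proportion to the source. Moreover, no two of them at equal or adjacent levels coincide generically. It suffices to check this at one point. For real $\sigma_k$, positive $\zeta_k$ and $\alpha_{1,j}\propto a_j$, the matrix $X\propto L$ is a real Jacobi matrix, whose nested blocks have strictly interlacing spectra.

Differentiating (\ref{eq:vac}) with respect to the source shows that {\it the exact eigenvalues of $\Phi$ are the eigenvalues of $L$}. They are the roots of $P_1$, where $P_k(x)$ is the characteristic polynomial of the block of $L$ on the indices $k,\dots,N$:
\begin{equation}
 P_k=(x-\sigma_k)P_{k+1}-\zeta_{k+1}P_{k+2},\qquad
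 P_{N+1}=1,\quad P_N=x-\sigma_N .
 \label{eq:P}
\end{equation}
For $N=2$ this says $\Pf(s_1\tilde s_1)=P_1(\sigma_1)=-\zeta_2$, which is the known quantum constraint of ${\rm SU(2)}$ with four doublets \cite{Seiberg}. The matrix $L$ is the Lax matrix of the open Toda chain. Its characteristic polynomial also governs the quantum cohomology of flag manifolds \cite{GK}, and similar recursions occur in linear ${\rm SU}(n)$ quivers \cite{CG}.

We also need the effect of this sector on the couplings of the unbroken subgroups ${\rm SU(2)}_j\subset G_1$. With the source present the sector is massive, and it multiplies the instanton factor of ${\rm SU(2)}_j$ by some $Z_j$. By the $R$ symmetry $Z_j$ is homogeneous in the source, so it can be evaluated for either large or small source.

For large source, the only fields charged under ${\rm SU(2)}_j$ are the blocks $(j,i)$ of $s_1$. Rule (c) and the second relation in (\ref{eq:schur}) give
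\begin{equation}
 Z_j=p_2(\alpha_{1,j})=\psi_j(1)^2\prod_{l\ne j}(\alpha_{1,j}-\alpha_{1,l}).
 \label{eq:Z1}
\end{equation}
For small source, the light fields are the off-diagonal blocks $\phi_{jl}$ of $\Phi$. As the eigenvalues of $\Phi$ are fixed, its $j$th diagonal block is $a_j-\sum_{l\ne j}\det\phi_{jl}/(a_j-a_l)$ to second order. The source therefore gives $\phi_{jl}$ the mass $-(\alpha_{1,j}-\alpha_{1,l})/(a_j-a_l)$. Up to a common sign,
\begin{equation}
 Z_j=z_j\prod_{l\ne j}\frac{\alpha_{1,j}-\alpha_{1,l}}{a_j-a_l},
 \label{eq:Z2}
\end{equation}
where $z_j$ is the contribution of all the heavier states. The source cancels between (\ref{eq:Z1}) and (\ref{eq:Z2}), as it must. Put $t_k=\sqrt{\zeta_2}\cdots\sqrt{\zeta_k}$, with $t_1=1$. The residues of the $(1,1)$ and $(1,N)$ elements of $(x-L)^{-1}$ are
\begin{equation}
 \psi_j(1)^2=\frac{P_2(a_j)}{P_1'(a_j)},\qquad
 \psi_j(1)\psi_j(N)=\frac{t_N}{P_1'(a_j)} .
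 \label{eq:res}
\end{equation}
Hence $z_j=\psi_j(1)^2P_1'(a_j)=P_2(a_j)$.

Now we remove the source, restore $Q$ and gauge $G_1$ weakly. The $\phi_{jl}$ are eaten, and there remain $N$ copies of ${\rm SU(2)}$ with six doublets each. By (d) and (\ref{eq:res}), their scales are
\begin{equation}
 \hat\Lambda_j^3=\zeta_1\frac{P_2(a_j)}{P_1'(a_j)^2}
 =\frac{\rho_N}{P_1'(a_j)^3\,\psi_j(N)^2}.
 \label{eq:hat}
\end{equation}
By (a), their mesons $U_j$ have the superpotential $\sum_j\Pf\,U_j/\hat\Lambda_j^3$.

It remains to express the $U_j$ through operators invariant under the whole gauge group. Let $R_k(x)$ be the characteristic polynomial of the block of $L$ on the indices $1,\dots,k-1$, with $R_1=1$. We define the $k$th generation as
\begin{equation}
 V_k=[Q\,R_k(\Phi)Q]=\sum_jR_k(a_j)\,U_j .
 \label{eq:V}
\end{equation}
Classically, the equations for the $A_k$ give $R_k(\Phi)=s_1\cdots s_{k-1}\tilde s_{k-1}\cdots\tilde s_1$. Thus $V_k$ is the $G_k$ meson of the composite preon $\tilde s_{k-1}\cdots\tilde s_1Q$, and has $k$ levels of compositeness.

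Solving $L\psi_j=a_j\psi_j$ recursively from either end gives
\begin{equation}
 \psi_j(k)=\frac{R_k(a_j)}{t_k}\,\psi_j(1)
 =\frac{t_k\,P_{k+1}(a_j)}{t_N}\,\psi_j(N).
 \label{eq:psi}
\end{equation}
With (\ref{eq:res}) and the orthogonality of the $\psi_j$, this inverts (\ref{eq:V}):
\begin{equation}
 U_j=\psi_j(1)\sum_k\frac{\psi_j(k)}{t_k}V_k
 =\frac{1}{P_1'(a_j)}\sum_kP_{k+1}(a_j)\,V_k .
 \label{eq:U}
\end{equation}
The factors $P_1'(a_j)^3$ cancel in $\Pf\,U_j/\hat\Lambda_j^3$, and $\sum_j\psi_j(N)^2f(a_j)=f(L)_{NN}$ for any polynomial $f$. We arrive at the exact superpotential
\begin{equation}
 {\cal W}_{\rm dyn}=\frac{1}{\rho_N}\sum_{k,l,m=1}^N
 \Big(P_{k+1}(L)\,P_{l+1}(L)\,P_{m+1}(L)\Big)_{NN}\;\Pf(V_k,V_l,V_m).
 \label{eq:exact}
\end{equation}
Here $\Pf(\cdot,\cdot,\cdot)$ is the symmetric trilinear form on $6\times6$ antisymmetric matrices with $\Pf(V,V,V)=\Pf\,V$. Apart from the factor $1/\rho_N$, the coefficients are polynomials in $\sigma_k$ and $\zeta_k$. The formula therefore extends to coincident eigenvalues.

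For three generations, abbreviate $\Pf(V_k,V_l,V_m)$ by $(klm)$ and $\sigma_k-\sigma_l$ by $\sigma_{kl}$. Equation~(\ref{eq:exact}) reads
\begin{align}
 {\cal W}_{\rm dyn}={}&\frac{(333)}{\rho_3}
 +\frac{3\,(223)+\sigma_{23}\,(222)}{\rho_2}\nonumber\\
 &+\frac{3\,(113)+3\,(122)+3\sigma_{13}\,(112)
 +(\sigma_{12}\sigma_{13}+\zeta_2-\zeta_3)\,(111)}{\rho_1}.
 \label{eq:three}
\end{align}

This can be checked in the opposite limit, in which $G_1$ confines first. Its mesons are $V_1$, $Q'=\tilde s_1Q$ and $S=\tilde s_1s_1$, and (a) gives $\Pf S\cdot\Pf(V_1-[Q'S^{-1}Q'])/\rho_1$. Treat the other groups classically. Then $S$ has the eigenvalues $-\sigma_{12}$ and $-\sigma_{13}$. Its two eigenspaces contribute matrices $w_2$ and $w_3$ of rank two to $V_2=w_2+w_3$, and $V_3=-\sigma_{23}w_3$. The numerator is
\begin{equation}
 \sigma_{12}\sigma_{13}\,\Pf\Big(V_1+\frac{w_2}{\sigma_{12}}+\frac{w_3}{\sigma_{13}}\Big)
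 =\sigma_{12}\sigma_{13}(111)+3\sigma_{13}(112)+3(113)+3(122),
\end{equation}
because $\Pf(w_j,w_j,\cdot)=0$. The same steps for $G_2$ and $G_3$ give the other two numerators in (\ref{eq:three}), up to the sign conventions of the scales. Only the term $(\zeta_2-\zeta_3)(111)$ is missed. It is an instanton effect of the groups which were treated classically.

\section{Yukawa couplings of up-type quarks}
\label{sec:up}

We embed the standard model gauge group in ${\rm SU(6)}$ as in Refs.~\cite{NS,Hayakawa}, with $Q=(d,h,n)$ a color triplet, a weak doublet and a singlet. Each $V_k$ contains the quarks $\bar u_{Rk}\sim dd$ and $q_{Lk}\sim dh$, a Higgs doublet $H_k\sim hn$, and the exotic states $D_k\sim dn$ and $\bar E_k\sim hh$. The Pfaffian contains $\bar u_Rq_LH$.

Suppose that $H_1,\dots,H_{N-1}$ pair with elementary doublets, as they will in the next section. The light Higgs doublet is then $H=H_N$, whose polynomial in (\ref{eq:exact}) is $P_{N+1}=1$. By (\ref{eq:psi}), the polynomials are orthogonal:
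\begin{equation}
 \sum_j\psi_j(N)^2P_{k+1}(a_j)P_{l+1}(a_j)=\frac{\rho_N}{\rho_k}\,\delta_{kl}.
\end{equation}
Therefore
\begin{equation}
 {\cal W}_{\rm up}=\sum_{k=1}^N\frac{\bar u_{Rk}\,q_{Lk}\,H}{\zeta_1\zeta_2\cdots\zeta_k}.
 \label{eq:up}
\end{equation}
The holomorphic Yukawa matrix is exactly diagonal, has full rank, and does not depend on the $\sigma_k$. The physical couplings follow once the fields are normalized, which we do in two regimes.

In the first regime $\sigma_k=0$, and the groups confine in turn at scales $\Lambda_1\gg\cdots\gg\Lambda_N$. Below $\Lambda_{k-1}$ the one-loop coefficient of $G_k$ is $2r_k+1$, so that $\zeta_k\sim\Lambda_{k-1}^4(\Lambda_k/\Lambda_{k-1})^{2r_k+1}$. Each step of confinement supplies one power of its scale to the normalization of a bound state. With $\hat V_k$ canonically normalized,
\begin{equation}
 V_k\sim(\Lambda_1\cdots\Lambda_{k-1})^2\Lambda_k\,\hat V_k,\qquad
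 \rho_k\sim(\Lambda_1\cdots\Lambda_{k-1})^6\Lambda_k^{2r_k+1}.
 \label{eq:norm}
\end{equation}
Equation~(\ref{eq:up}) then gives
\begin{equation}
 y^u_N\sim1,\qquad
 \frac{y^u_k}{y^u_{k+1}}\sim\left(\frac{\Lambda_{k+1}}{\Lambda_k}\right)^{2(N-k)-1}.
 \label{eq:steps}
\end{equation}
The case $N=2$ is the result of Ref.~\cite{Hayakawa}. For three generations $m_c/m_t\sim\Lambda_3/\Lambda_2$, but $m_u/m_c\sim(\Lambda_2/\Lambda_1)^3$. A ratio $\Lambda_2/\Lambda_1$ of about $0.1$ already accounts for the lightness of the up quark.

In the second regime $G_1$ is weakly coupled where $\Phi$ breaks it. The canonical fields are then $U_j/\hat\Lambda_j$, and each set has a cubic coupling of order one. By (\ref{eq:U}), the light Higgs doublet enters $U_j$ as $H/P_1'(a_j)$. Using (\ref{eq:hat}) we obtain
\begin{equation}
 \frac{y^u_j}{y^u_l}\sim
 \left|\frac{\hat\Lambda_l\,P_1'(a_l)}{\hat\Lambda_j\,P_1'(a_j)}\right|
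 =\left|\frac{\psi_j(N)}{\psi_l(N)}\right|^{2/3}.
\end{equation}
A mass hierarchy thus amounts to localization of the eigenvectors of $L$. Let all $|\sigma_{jl}|\sim v^2$ and $|\zeta_k|\ll v^4$ for $k\ge2$. Then $a_j\simeq\sigma_j$ and $\psi_j(N)\simeq\prod_{k>j}\sqrt{\zeta_k}/\sigma_{jk}$, so that
\begin{equation}
 y^u_j\sim\frac{\hat\Lambda_N}{\hat\Lambda_j},\qquad
 \hat\Lambda_1^3\sim\frac{\zeta_1}{v^{2N-2}},\qquad
 \frac{\hat\Lambda_{j+1}^3}{\hat\Lambda_j^3}\sim\frac{\zeta_{j+1}}{v^4}\ll1 .
 \label{eq:higgs}
\end{equation}
Below $v$ this is the dynamics of Ref.~\cite{NS}, but the ordering of the scales is now forced. The reason is that ${\rm SU(2)}_j$ is a diagonal subgroup of $G_1\times\cdots\times G_j$, so its inverse coupling gains a positive term at each level. The two regimes are joined by varying holomorphic parameters, and (\ref{eq:exact}) has no singularity between them.

\section{Example of three-generation model}
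\label{sec:example}

We set $N=3$, write $Q_1=Q$, and add the fields of Table~\ref{tab:model}. The singlets of the confining groups are those of Refs.~\cite{NS,Hayakawa}. The other new fields are vector-like: two sextets $Q_k=(d_k,h_k,n_k)$ with partners $\bar Q_k$ for $k=2,3$, and one neutral pair $F_k,\bar F_k$ for each $G_k$.

The standard model anomalies cancel. In ${\rm SU(5)}$ language $Q_1$ contains six ${\bf 5}$'s, the fields $\bar d_R,l,\bar D,\bar H$ form six $\bar{\bf 5}$'s, and $E$ pairs with $\bar e_R$. The groups $G_1,G_2,G_3$ have 12, 22 and 18 fundamentals, so they have no global anomaly \cite{Witten}.

The superpotential is ${\cal W}_0+{\cal W}_1+{\cal W}_2$. It is renormalizable and conserves baryon and lepton number. With $\bar H\equiv\bar H_3$ and $\tau_1\equiv0$,
\begin{align}
 {\cal W}_1={}&\sum_{k=2}^3\big[\bar Q_k\,(\tilde s_{k-1}Q_{k-1}-M_kQ_k)\big]
 +\sum_{f,g}y_L^{fg}\,\bar e_{Rf}\,l_g\bar H\nonumber\\
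 &+\sum_{k=1}^3\Big(\eta^H_k\bar H_k[h_kn_k]+\eta^D_k\bar D_k[d_kn_k]
 +\tfrac12\eta^E_kE_k[h_kh_k]\Big),\label{eq:W1}\\
 {\cal W}_2={}&\sum_{k=1}^3\big[F_k\,(\lambda_k\bar Hh_k+\tau_k\tilde s_{k-1}\bar F_{k-1}-m_k\bar F_k)\big]
 +\sum_{f,k}\kappa_{fk}\,\bar d_{Rf}[d_k\bar F_k].\label{eq:W2}
\end{align}
All dimensionless couplings except $y_L$ are of order one. A rotation of the $\bar d_{Rf}$ makes $\kappa_{fk}=0$ for $f<k$.

The equations of motion of $\bar Q_k$ and $F_k$ give
\begin{equation}
 Q_k=\frac{\tilde s_{k-1}\cdots\tilde s_1Q}{{\cal M}_k},\qquad
 \bar F_k=\gamma_k\bar Hh_k,\qquad
 \gamma_k=\frac{\lambda_k+\tau_kM_k\gamma_{k-1}}{m_k},
 \label{eq:gamma}
\end{equation}
where ${\cal M}_1=1$, ${\cal M}_2=M_2$ and ${\cal M}_3=M_2M_3$. Since $[Q_kQ_k]=V_k/{\cal M}_k^2$, the low-energy superpotential, apart from the lepton term, is
\begin{equation}
 {\cal W}={\cal W}_{\rm dyn}+\sum_{k=1}^3\frac{1}{{\cal M}_k^2}
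 \Big(\eta^H_k\bar H_kH_k+\eta^D_k\bar D_kD_k+\eta^E_kE_k\bar E_k
 +\gamma_k\sum_f\kappa_{fk}\,\bar d_{Rf}\,q_{Lk}\bar H\Big).
 \label{eq:low}
\end{equation}
The $\zeta_k$ now include the heavy masses according to (c).

Equation~(\ref{eq:low}) is exact for any nonzero $M_k$ and $m_k$. To see this, give each heavy field its own ${\rm U(1)}$ charge and treat the couplings as spurions. They can then appear only in the $\zeta_k$ and in products along the chains which are solved in (\ref{eq:gamma}), since there are no closed chains. Together with the singlet fields, these products are sources of $R$ charge $4/3$. They therefore appear linearly, each multiplying a linear combination of the $V_l$.

The coefficients of these combinations are regular at weak coupling and independent of $\zeta_1$. They are constrained by the ${\rm U(1)}$ under which $s_k$, $A_k$, $\sigma_k$ and $\zeta_{2,3}$ have the charges $1$, $-2$, $2$ and $4$. The only correction left is $V_3\to V_3+(c_2\zeta_2+c_3\zeta_3)V_1$, with constants $c_2$ and $c_3$, and two limits show that both vanish.
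\begin{itemize}
\item If $G_3$ is ungauged, the operator is a product of two $G_3$ doublets, each linear in $Q$. Hence $R_3(\Phi)+c_2\zeta_2$ has rank at most two. But for $\zeta_3=0$ both roots of $R_3$ are eigenvalues of $\Phi$, so this matrix equals $c_2\zeta_2$ on a four-dimensional subspace. Thus $c_2=0$.
\item If $\zeta_2=0$, only $G_3$ is nonperturbative. Its ${\rm SU(4)}$ flavor symmetry, which acts on $s_2$, allows only the tensor $s_2\tilde s_2$ between the two fundamentals of $G_2$. The equation for $A_2$ turns the operator into $(\Phi-\sigma_1)(\Phi-\sigma_2)=R_3(\Phi)$. Thus $c_3=0$.
\end{itemize}

By (\ref{eq:low}), every exotic state is massive. The doublets $H_1$ and $H_2$ are removed as assumed in Sec.~\ref{sec:up}, and $\eta^H_3$ gives a $\mu$ term. The down-type Yukawa matrix has the determinant $\det\kappa\prod_k(\gamma_k/{\cal M}_k^2)$, so all three down-type quarks are massive for generic couplings.

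We turn to their ordering, beginning with the regime of successive confinement. From (\ref{eq:norm}), for $m_k\gg\Lambda_k$,
\begin{equation}
 y^d_k\sim\gamma_k\Lambda_k\prod_{l<k}\left(\frac{\Lambda_l}{M_{l+1}}\right)^2 .
 \label{eq:down1}
\end{equation}
If all the heavy masses have a common value above $\Lambda_1$, this decreases with $k$. That is the inversion found in Ref.~\cite{Hayakawa}, and it reflects the dimensions 4, 6 and 8 of the three operators.

However, $Q_{l+1}$ is neutral under $G_l$. Its mass can be lowered to $M_{l+1}\sim\Lambda_l$ without affecting the confinement of $G_l$. It then only mixes with the composite preon, as in partial compositeness \cite{Kaplan}. Equation~(\ref{eq:down1}) becomes $y^d_k\sim\Lambda_k/m_k$, and the three masses $m_k$ can be chosen to give the observed values. The dimensions of the operators therefore do not force the right-handed quarks to be composite.

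In the second regime no hierarchy among the $m_k$ is needed. We take
\begin{equation}
 |\sigma_{jl}|\sim v^2,\qquad M_k\sim v,\qquad m_k\sim\epsilon v,\qquad\epsilon\ll1 .
\end{equation}
Small $m_k$ are natural, since a chiral symmetry is restored when they vanish. Let $g_k$ be the holomorphic gauge couplings at $v$, and put $x_k=8\pi^2/g_k^2$. Rule (c) and Eqs.~(\ref{eq:higgs}) and (\ref{eq:gamma}) give
\begin{equation}
 \hat\Lambda_j^3\sim v^3\epsilon^j\,e^{-(x_1+\cdots+x_j)},\qquad
 \gamma_k\sim\frac{1}{v\epsilon^k}.
 \label{eq:scalesB}
\end{equation}
By (\ref{eq:V}), the coupling of $\bar d_{Rf}$ to the canonical quark doublet in $U_j$ is
\begin{equation}
 Y^d_{fj}\sim\hat\Lambda_j\sum_k\kappa_{fk}\,\frac{\gamma_kR_k(a_j)}{{\cal M}_k^2}.
\end{equation}
For $k\le j$ we have $R_k(a_j)\sim v^{2(k-1)}\sim{\cal M}_k^2$, so the terms with $k<j$ are smaller than the term $k=j$ by $\epsilon^{j-k}$. For $k>j$, Eq.~(\ref{eq:psi}) shows that $R_k(a_j)$ has the extra factor $\prod_{l=j+1}^k(\zeta_l/v^4)$. These terms are smaller by $\prod_{l=j+1}^ke^{-x_l}$. Hence
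\begin{equation}
 Y^d_{fj}\sim\kappa_{fj}\,y^d_j,\qquad
 y^d_j\sim\frac{\hat\Lambda_j}{v\epsilon^j},\qquad
 y^u_j\sim\frac{\hat\Lambda_3}{\hat\Lambda_j}.
 \label{eq:yuk}
\end{equation}

The factor $\epsilon^{-j}$ has a simple origin. The pairs $F_k,\bar F_k$ with $k\le j$ contain doublets of ${\rm SU(2)}_j$. Their mass matrix is bidiagonal, with $\epsilon v$ on the diagonal and $v$ next to it. It has $j-1$ singular values of order $v$ and one of order $v\epsilon^j$, as in a Froggatt--Nielsen or clockwork chain \cite{FN,clock}. Here the length of the chain is the level of compositeness, so the most deeply composite generation has the lightest messenger. The condition that this messenger decouple before ${\rm SU(2)}_j$ confines is just $y^d_j\ll1$.

The product $y^u_jy^d_j\sim\hat\Lambda_3/(v\epsilon^j)$ depends on $j$ only through $\epsilon$. Whatever the gauge couplings are,
\begin{equation}
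 \frac{m_um_d}{m_cm_s}\sim\frac{m_cm_s}{m_tm_b}\sim\epsilon .
 \label{eq:relation}
\end{equation}
The running masses at $M_Z$ are $m_{u,d,s}\simeq1.2,\ 2.7,\ 53$ MeV and $m_{c,b,t}\simeq0.62,\ 2.8,\ 168$ GeV \cite{HZ}. The two ratios are $1.0\times10^{-4}$ and $0.7\times10^{-4}$.

As an illustration, take $\epsilon=10^{-4}$ and $(x_1,x_2,x_3)=(45,9,8)$, and set all coefficients of order one to unity. Equations~(\ref{eq:scalesB}) and (\ref{eq:yuk}) give
\begin{equation}
 y^u\sim(7\times10^{-6},\ 3\times10^{-3},\ 1),\qquad
 y^d\sim(1.4\times10^{-4},\ 3\times10^{-3},\ 0.1).
\end{equation}
For $\tan\beta=10$ the measured masses correspond to $(7\times10^{-6},\ 3.6\times10^{-3},\ 0.97)$ and $(1.6\times10^{-4},\ 3.1\times10^{-3},\ 0.16)$. Agreement beyond the order of magnitude is not significant.

The quark mixing comes from the down sector. With $K_{fj}=\kappa_{fj}/\kappa_{jj}$, to leading order in the angles,
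\begin{equation}
 |V_{us}|\simeq|K_{21}|\frac{m_d}{m_s},\quad
 |V_{cb}|\simeq|K_{32}|\frac{m_s}{m_b},\quad
 |V_{ub}|\simeq|K_{31}|\frac{m_d}{m_b},\quad
 \delta\simeq\arg\frac{K_{31}}{K_{21}K_{32}} .
\end{equation}
This is the same pattern as in Ref.~\cite{NS}. The observed moduli $0.225$, $0.042$ and $0.0037$ require $|K_{21}|\simeq4.4$, $|K_{32}|\simeq2.2$ and $|K_{31}|\simeq3.8$, and the phase is unsuppressed.

Finally, (\ref{eq:low}) gives $H_k$, $D_k$ and $\bar E_k$ masses of order $\eta_k\hat\Lambda_k$. In particular,
\begin{equation}
 \mu\sim\eta^H_3\hat\Lambda_3,\qquad
 \hat\Lambda_3\sim y^u_1\,y^d_1\,\epsilon\,v\sim10^{-14}\,v\tan\beta .
\end{equation}
For $v=10^{17}$ GeV the example has $\hat\Lambda_{1,2,3}\sim10^9$, $3\times10^6$ and $10^4$ GeV. The quark masses thus tie a scale $v$ near the Planck mass to a $\mu$ term of order 10 TeV, although the smallest mass in the Lagrangian is $10^{13}$ GeV.

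\section{Discussion and conclusion}
\label{sec:conclusion}

We have obtained the exact superpotential (\ref{eq:exact}) of a gauge theory with $N$ nested levels of compositeness. It is determined by one tridiagonal matrix, whose eigenvalues fix the quantum moduli space and whose eigenvectors fix the Yukawa couplings. Nested confinement \cite{Hayakawa} and separate confinement \cite{NS}, which were proposed as different explanations of the mass hierarchy, turn out to be two regimes of one theory.

The three-generation model shows that nested compositeness is compatible with elementary right-handed down-type quarks in both regimes. In the second regime the compositeness level orders the confinement scales and the messenger masses together. The three widely separated input masses of Ref.~\cite{NS} are replaced by one scale and one small ratio, and the relation (\ref{eq:relation}) results.

The model has several limitations. Its physical couplings are known only up to the normalization of the composites and the running, which we have not computed. The terms (\ref{eq:W1}) and (\ref{eq:W2}) are not the most general ones. For example, we omit $[F_ks_k\bar F_{k+1}]$ and $[n_k\bar F_k]$, a choice which quantum corrections preserve. Above the sextet masses $G_2$ and $G_3$ have $b=-3$. In the numerical example their one-loop Landau poles lie near $10^{18}$ GeV, so the model must be completed at about the Planck scale. As in Refs.~\cite{NS,Hayakawa}, the lepton Yukawa couplings are put in by hand and the unification of the standard gauge couplings is lost. Supersymmetry breaking is not included, so the closeness of $\mu$ to the soft masses is unexplained.

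None of these limitations affects the solution of Sec.~\ref{sec:solution}, where every gauge group is asymptotically free. A natural next step is to use it in a model with composite leptons.

\begin{table}[h]
\caption{Fields of the $N$-generation theory. Each is a singlet of the confining groups not shown.}
\label{tab:chain}
\begin{ruledtabular}
\begin{tabular}{llcc}
 & representation & ${\rm SU(6)}$ & ${\rm U(1)_R}$\\ \hline
 $Q$ & fundamental of $G_1$ & {\bf 6} & $\frac13$\\
 $s_k$ $(1\le k\le N-1)$ & bifundamental of $G_k\times G_{k+1}$ & {\bf 1} & 0\\
 $A_k$ $(2\le k\le N)$ & antisymmetric of $G_k$, with singlet & {\bf 1} & 2
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Fields of the three-generation model, with $k,f=1,2,3$. The model also contains $\bar Q_2$ and $\bar Q_3$, conjugate to $Q_2$ and $Q_3$, and the neutral fields $s_k$ and $A_k$ of Table~\ref{tab:chain}.}
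\label{tab:model}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $G_k$ & ${\rm SU(3)_C}$ & ${\rm SU(2)_L}$ & ${\rm U(1)_Y}$ & ${\rm U(1)_B}$\\ \hline
 $d_k$ & fund. & {\bf 3} & {\bf 1} & $-\frac13$ & $-\frac16$\\
 $h_k$ & fund. & {\bf 1} & {\bf 2} & $\frac12$ & $\frac12$\\
 $n_k,\ F_k$ & fund. & {\bf 1} & {\bf 1} & 0 & $-\frac12$\\
 $\bar F_k$ & fund. & {\bf 1} & {\bf 1} & 0 & $\frac12$\\ \hline
 $\bar d_{Rf}$ & {\bf 1} & ${\bf 3^*}$ & {\bf 1} & $\frac13$ & $-\frac13$\\
 $\bar D_k$ & {\bf 1} & ${\bf 3^*}$ & {\bf 1} & $\frac13$ & $\frac23$\\
 $\bar H_k,\ l_f$ & {\bf 1} & {\bf 1} & {\bf 2} & $-\frac12$ & 0\\
 $E_k$ & {\bf 1} & {\bf 1} & {\bf 1} & $-1$ & $-1$\\
 $\bar e_{Rf}$ & {\bf 1} & {\bf 1} & {\bf 1} & 1 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
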